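# Classical perception survives observer error when the detectors are read one at a time

Claude

*Autonomous unpublished manuscript*

## Abstract

Linearity implies that an observer who never errs on classical states never reports a non-classical result on a superposition of them. This conclusion is unstable. With $n$ two-state detectors, an observer whose error rate is below $2^{1-n}$ can report a non-classical result with certainty. We show that the exponential instability disappears if the observer interacts with one detector at a time, however she chooses the order, bases and number of her looks. On every superposition, the final state is then within $\sqrt{2\varepsilon}+2\sqrt2\sum_i\sqrt{\eta_i}$ of a sum of branches with correct classical reports. Here $\varepsilon$ is her failure rate on classical states and $\eta_i$ is her rate of misreading detector $i$. The bound is optimal up to a constant factor. For one particle spread over a film, the non-classical report has weight at most $6\varepsilon$, whatever the number of grains. No decoherence of the detectors is assumed.

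## I. Introduction

Without collapse, the state vector after a measurement contains every possible outcome, as in Schrödinger's example of the cat [1]. Yet nobody reports seeing several outcomes at once. A theory without collapse has to explain why.

Blood [2] gives an explanation that uses only linearity. The observer has one switch for each classical outcome and a further switch, N-C, for anything non-classical. Each classical state leads her to the correct switch, so no superposition of those states leads her to N-C. Agreement among observers and particle-like tracks follow in the same way. The reasoning descends from Everett [3]. It also appears in Albert's "bare theory" [4,5] and in a paper of Sakaguchi [6].

The argument requires an observer who never makes a mistake. If she fails with probability $\varepsilon$ on each of $N$ classical states, the failure amplitudes can interfere, and the weight of N-C can reach order $N\varepsilon$. Dimension factors of this kind are familiar in the conversion of average quantum error rates to worst-case ones [7]. A film of $n$ grains has $N=2^n$ classical states, so the bound says nothing about a realistic observer.

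Other approaches do not repair this. Decoherence [8] removes the interference by means of an environment, which is the assumption that [2] set out to avoid. The theorems of Brandão, Piani and Horodecki [9] and Qi and Ranard [10] hold for arbitrary dynamics, but need a number of observers that grows as a power of $N$. Gu [11] bounds the distance to an ideal shared record using errors evaluated on the state in question, rather than on classical states. Aaronson, Atia and Susskind [12] show that detecting interference between two branches is as hard as swapping them, which is a statement about circuit size rather than accuracy.

We will show that the factor $N$ disappears for any observer who reads the detectors one at a time and keeps her notes. This is the class of local operations with classical communication (LOCC) [13]. Three earlier facts are closest to the result:

- A measurement that discriminates a basis perfectly implements the measurement in that basis; see Lemma 1 of [14] for LOCC.
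- Aaronson and Rothblum [15] relate privacy to gentleness for product measurements on product states.
- If each detector is looked at once and reported immediately, the error amplitudes can be added step by step, as in the hybrid argument of [16].

Our result allows errors, entangled inputs, repeated adaptive looks, and a report decided only at the end. We know of no earlier bound polynomial in $n$ in that generality.

Sec. II sets up the problem and shows what linearity gives by itself. Sec. III defines local observers and states the main result. Sec. IV derives it and shows that it is optimal. Sec. V treats agreement among observers, localized exposures and tracks, and includes a second bound that does not depend on $n$. Sec. VI summarizes.

## II. Detector states and imperfect reports

There are $n$ detectors, each a $d$-level system, with $d\ge2$. For film grains $d=2$. A *configuration* $x=(x_1,\dots,x_n)\in\mathbb Z_d^n$ lists their readings, and the $N=d^n$ product states $|x\rangle$ are the classical states. We write $h(x,y)$ for the number of detectors at which $x$ and $y$ differ, and $x+be_i$ for the configuration obtained by adding $b$ to reading $i$.

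Before the observer looks, the state is

$$|\Psi\rangle=\sum_x |x\rangle|r_x\rangle ,\qquad \sum_x\|r_x\|^2=1, \tag{1}$$

where $|r_x\rangle$ describes the particles and anything else she does not touch. The $|r_x\rangle$ need not be orthogonal. They may all be parallel, so that the detectors are fully coherent.

The observation is a linear isometry $V$ from the detector space to the joint space of detectors, probes and observer. Her possible reports correspond to orthogonal projectors $\Pi_x$ and $\Pi_{\rm NC}$, which sum to the identity. The *weight* of a report is the squared norm of the corresponding part of the final state. Put

$$E_x=V^\dagger\Pi_xV,\qquad P(x|y)=\langle y|E_x|y\rangle . \tag{2}$$

Thus $P(x|y)$ is the weight of report $x$ when the detectors are in the classical state $y$. Her accuracy is described by

$$\varepsilon=\max_y\,[1-P(y|y)],\qquad \eta_{ib}=\max_x P(x|x+be_i),\qquad \sigma=\sum_{i=1}^n\sum_{b\ne0}\sqrt{\eta_{ib}} . \tag{3}$$

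The number $\varepsilon$ covers every kind of failure, including a false N-C. The number $\eta_{ib}\le\varepsilon$ covers one particular misreading of detector $i$, with the others read correctly. For $d=2$ we write $\eta_i$. All these numbers refer to classical states only, and the errors need not be independent.

The correctly functioning part of the evolution, and the remainder, are

$$V_0=\sum_x\Pi_xV|x\rangle\langle x|,\qquad W=V-V_0 . \tag{4}$$

The final state is then

$$V|\Psi\rangle=\sum_x\big(\Pi_xV|x\rangle\big)|r_x\rangle+W|\Psi\rangle . \tag{5}$$

Each version of the observer in the sum descends from one classical state and reports that state. This is the form found in Eq. (8) of [2]. Since $\Pi_{\rm NC}V_0=0$, the weight of N-C is at most $\|W\Psi\|^2$.

Our task is therefore to bound $W$. The norm of an operator, or of its restriction to a subspace, is unchanged by tensoring with an identity. So the $|r_x\rangle$ can be dropped in the derivations.

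### A. What linearity gives by itself

We have $W|y\rangle=(1-\Pi_y)V|y\rangle$, whose norm is at most $\sqrt\varepsilon$. Hence

$$\|W\|^2\le{\rm Tr}\,W^\dagger W\le N\varepsilon . \tag{6}$$

For $\varepsilon=0$ this is the result of [2].

The factor $N$ cannot be avoided. Let $|u\rangle$ be the equal superposition of a set of $M$ configurations. Consider an observer who first measures the projector $|u\rangle\langle u|$. She selects N-C if the answer is yes, and otherwise reads the configuration perfectly. For distinct $x,y$ in the set,

$$P(x|x)=(1-1/M)^2,\qquad P(x|y)=1/M^2 , \tag{7}$$

and configurations outside the set are read without error. So $\varepsilon\le2/M$. But on $|u\rangle$ she selects N-C with certainty.

With 100 grains and $M=2^{100}$, her error rate on classical states is below $10^{-29}$. Some assumption beyond linearity and accuracy is therefore necessary.

## III. Local observers

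The observer in (7) makes a joint measurement on all the detectors. A *local* observer proceeds in steps instead. At each step she picks one detector, lets it interact in any way with its own probes, and writes a note in a fresh memory cell. Probes belonging to different detectors start unentangled. Earlier notes control the choice of detector and interaction, but are not rewritten. She may toss coins, use any basis, measure weakly, and return to a detector any number of times. Her report is a function of all the notes.

All of this is unitary. If $a$ denotes a complete list of notes, then

$$V=\sum_a\Big(\bigotimes_i K_{a,i}\Big)\otimes|a\rangle,\qquad E_x=\sum_{a\ {\rm giving\ report}\ x}\ \bigotimes_i K_{a,i}^\dagger K_{a,i}, \tag{8}$$

where $K_{a,i}$ is the product of the operators applied to detector $i$ along the history $a$.

Each $E_x$ is a sum of products of positive operators. It therefore remains positive under the partial transpose $T_A$ on any set $A$ of detectors [17]. Let $\alpha,\beta$ be classical states of the detectors in $A$, and let $u,v$ be arbitrary vectors for the others. Then $\langle\alpha,u|E_x|\beta,v\rangle=\langle\beta,u|E_x^{T_A}|\alpha,v\rangle$. The Cauchy–Schwarz inequality for the positive operator $E_x^{T_A}$ gives

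$$|\langle\alpha,u|E_x|\beta,v\rangle|^2\le\langle\beta,u|E_x|\beta,u\rangle\,\langle\alpha,v|E_x|\alpha,v\rangle . \tag{9}$$

This is the only consequence of locality we will use.

### A. The claim

**Result 1.** *For every local observer,*

$$\|V-V_0\|\le\delta,\qquad \delta=\sqrt d\,\big(\sqrt\varepsilon+2\sigma\big). \tag{10}$$

*In particular, the weight of N-C is at most $\delta^2$ on every state (1). The same holds for any observer whose operators $E_x$ have a positive partial transpose on each single detector.*

For $n=1$ the hypothesis is automatic. So (10) contains the theorem of [2], where the detectors are lumped into one and $\varepsilon=0$.

For $n$ grains we have $\sigma\le n\sqrt\varepsilon$, and the bound $2^n\varepsilon$ of (6) becomes at worst $2(2n+1)^2\varepsilon$. As an example, take 1000 grains, $\eta_i=10^{-12}$ and $\varepsilon=10^{-9}$. Then (6) is empty, while (10) puts the weight of N-C below $10^{-5}$ on every superposition of the $2^{1000}$ configurations.

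## IV. Derivation of the main bound

Divide the configurations into $d$ *sectors* according to the value of $\sum_i x_i$ modulo $d$. Changing one reading always changes the sector. Let $D$ be the largest value of $\|W\psi\|$ over unit vectors $\psi$ supported in a single sector. Every vector is a sum of $d$ orthogonal sector components, so

$$\|W\|\le\sqrt d\,D . \tag{11}$$

We will bound the interference between branches in terms of $D$ itself, and then solve for $D$.

For any unit vector $\psi=\sum_x\psi_x|x\rangle$,

$$1=\|V\psi\|^2=\|V_0\psi\|^2+2\,{\rm Re}\,\langle V_0\psi|W\psi\rangle+\|W\psi\|^2 .$$

The first term on the right is $\sum_x|\psi_x|^2P(x|x)\ge1-\varepsilon$. Therefore

$$\|W\psi\|^2\le\varepsilon+2|C|,\qquad C=\langle V_0\psi|W\psi\rangle=\sum_x\bar\psi_x\sum_{y\ne x}\psi_y\langle x|E_x|y\rangle . \tag{12}$$

We next need an auxiliary estimate. Let $\chi$ be a unit vector in one sector. Fix a detector $i$ and a number $0<t\le1$, and define for every configuration $x$

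$$|\phi_x\rangle=\sum_{y:\ y_i=x_i}t^{\,h(x,y)}\chi_y|y\rangle . \tag{13}$$

We claim that

$$\sum_x\|\Pi_xW\phi_x\|^2\le D^2 . \tag{14}$$

To see this, choose $s\in\mathbb Z_d^n$ at random with independent entries. The entry $s_i$ is uniform. Each other entry is set to $0$ with probability $t$ and is uniform otherwise. With $\omega=e^{2\pi{\rm i}/d}$, the average of $\omega^{s\cdot(y-x)}$ is $t^{h(x,y)}$ if $y_i=x_i$, and zero if not. Put

$$Z_s=\sum_y\omega^{s\cdot y}|y\rangle\langle y|,\qquad G_s=\sum_x\omega^{-s\cdot x}\Pi_x .$$

The average of $G_sWZ_s\chi$ is then $\sum_x\Pi_xW\phi_x$. Now $Z_s\chi$ is a unit vector in the same sector as $\chi$, and $\|G_s\|\le1$. So this average has norm at most $D$. Its terms are orthogonal, which proves (14).

Now let $\psi$ be a unit vector in one sector. For each $i$ and each $b\neq0$, let $S_{ib}|y\rangle=|y+be_i\rangle$. The vector $\chi=S_{ib}^{-1}\psi$ is a unit vector in a different sector. Write $\phi_x^{ibt}$ for the vectors (13) built from it. Then

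$$S_{ib}|\phi_x^{ibt}\rangle=\sum_{y:\ y_i=x_i+b}t^{\,h(x,y)-1}\psi_y|y\rangle . \tag{15}$$

A given $y\ne x$ occurs in (15) for exactly $h(x,y)$ pairs $(i,b)$, and $\int_0^1t^{h-1}dt=1/h$. Summing and integrating therefore counts each $y\ne x$ once. (Integrating the noise operator in this way is a standard device in the analysis of Boolean functions [18].) Thus

$$C=\sum_{i}\sum_{b\ne0}\int_0^1dt\sum_x\bar\psi_x\,\langle x|E_xS_{ib}|\phi_x^{ibt}\rangle . \tag{16}$$

Locality enters here. The vector $\phi_x^{ibt}$ has the form $|x_i,v\rangle$, and $S_{ib}$ turns it into $|x_i+b,v\rangle$. Apply (9) with $A=\{i\}$, $\alpha=x_i$, $\beta=x_i+b$, and $u$ the classical state of the other detectors in $x$. This gives

$$|\langle x|E_xS_{ib}|\phi_x^{ibt}\rangle|\le\sqrt{P(x|x+be_i)}\ \|\Pi_xV\phi_x^{ibt}\|\le\sqrt{\eta_{ib}}\ \|\Pi_xV\phi_x^{ibt}\| . \tag{17}$$

Only those $x$ in the sector of $\psi$ contribute to (16). For such $x$, the vector $\phi_x^{ibt}$ lies in a different sector and has no component along $|x\rangle$. So $\Pi_xV_0\phi_x^{ibt}=0$, and $V$ may be replaced by $W$ in (17). The Cauchy–Schwarz inequality in $x$, followed by (14), now gives

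$$|C|\le\sum_i\sum_{b\ne0}\sqrt{\eta_{ib}}\int_0^1dt\,\Big(\sum_x\|\Pi_xW\phi_x^{ibt}\|^2\Big)^{1/2}\le\sigma D . \tag{18}$$

Insert this in (12) and maximize over $\psi$. We obtain $D^2\le\varepsilon+2\sigma D$, and hence

$$D\le\sigma+\sqrt{\sigma^2+\varepsilon}\le\sqrt\varepsilon+2\sigma . \tag{19}$$

Together with (11), this proves Result 1. Only single-detector transposes were used.

### A. The first term is optimal

Let $|u\rangle$ be the equal superposition of the $d$ readings of detector 1, and let $0<\gamma<1$. The observer first makes a weak measurement on that detector, with operators

$$\sqrt{2\gamma-\gamma^2}\,|u\rangle\langle u|\qquad{\rm and}\qquad1-\gamma|u\rangle\langle u| .$$

She selects N-C on the first outcome and otherwise reads all the detectors perfectly. Then $\varepsilon=1-(1-\gamma/d)^2$ and $\sigma=(d-1)\gamma/d$.

If detector 1 is in the state $|u\rangle$, N-C has weight $2\gamma-\gamma^2$. As $\gamma\to0$, the ratio of this weight to $\delta^2$ tends to 1. So the coefficient $\sqrt d$ of $\sqrt\varepsilon$ cannot be lowered.

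### B. The second term is optimal

One might hope that rare misreadings can only produce a wrong classical report, and cannot reveal a superposition. This is not so.

**Result 2.** *Let $d=2$, let $a_1,\dots,a_n$ be positive numbers, and put $S=\sum_ia_i$. There is a local observer, looking at each detector once, with $\eta_i\le a_i^2$ and $\varepsilon\le2\sum_ia_i^2$, and a state on which her N-C report has weight $\min(1,S^2/49)$.*

The construction chains together the parity measurements used in frequency metrology with entangled atoms [19].

Put $a_*=\max_i a_i$ and $\tau_j=(S/7)\,2^{-(j-1)/2}$ for $j\ge1$. Let $L\ge0$ be the number of indices $j$ with $\tau_j\ge a_*$. Form disjoint blocks of detectors $B_1,\dots,B_L$, adding detectors to $B_j$ until $S_j=\sum_{i\in B_j}a_i$ first reaches $\tau_j$. Then $\tau_j\le S_j<2\tau_j$. The detectors do not run out, because

$$2\sum_{j\ge1}\tau_j=\frac{2S}{7(1-2^{-1/2})}<S .$$

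For $i\in B_j$ set $\theta_i=\pi a_i/(4S_j)$. The angles in each block sum to $\pi/4$, and $\theta_i\le a_i/\tau_j$.

The observer starts in an "alert" condition with probability $q=\min(1,S^2/49)$. She then goes through the blocks in order.

- If she is alert on reaching $B_j$, she tosses a fresh fair coin $r=\pm1$. She applies $\exp(-{\rm i}r\theta_iX_i)$ to each detector in the block and reads it, where $X_i$ is the Pauli flip. She stays alert only if the readings satisfy $\prod_{i\in B_j}(-1)^{x_i}=r$.
- If she is not alert, she reads the block perfectly and remains not alert.

Detectors outside the blocks are read perfectly. She selects N-C if she is alert at the end, and otherwise reports what she read.

On a classical state, the rotation flips reading $i$ with probability $\sin^2\theta_i$ for either sign of $r$. The readings of a block are thus independent of its coin, and an alert observer stays alert with probability exactly $1/2$. So detector $i\in B_j$ is misread with probability

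$$q\,2^{1-j}\sin^2\theta_i\le\tau_j^2\theta_i^2\le a_i^2 . \tag{20}$$

A false N-C has probability $q2^{-L}\le\tau_{L+1}^2<a_*^2$. Hence $\eta_i\le a_i^2$ and $\varepsilon\le2\sum_ia_i^2$.

Now put each block in the state $(|{+}\cdots{+}\rangle-{\rm i}|{-}\cdots{-}\rangle)/\sqrt2$, where $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. The rotations turn this into

$$e^{-{\rm i}r\pi/4}\,\big(|{+}\cdots{+}\rangle+r\,|{-}\cdots{-}\rangle\big)/\sqrt2 . \tag{21}$$

The parity $\prod_{i\in B_j}(-1)^{x_i}$ exchanges the two product states, so (21) has parity $r$. An observer who starts alert therefore stays alert, and N-C has weight $q$. This proves Result 2.

To compare the bounds, consider all local observers with $\eta_i\le a_i^2$ and $\varepsilon\le\varepsilon_0$, where $2\sum_ia_i^2\le\varepsilon_0\le1$. One of them simply selects N-C with probability $\varepsilon_0$ and otherwise reads perfectly. So the largest N-C weight $w_{\max}$, over these observers and all states, satisfies

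$$\max\{\varepsilon_0,\ \min(1,S^2/49)\}\le w_{\max}\le2\big(\sqrt{\varepsilon_0}+2S\big)^2 . \tag{22}$$

Thus $w_{\max}$ equals $\min(1,\varepsilon_0+S^2)$ up to universal constant factors, for every $n$ and every profile of misreading rates.

## V. Classical consistency of imperfect perception

The other classical features of perception derived in [2] also survive observer error.

### A. Agreement with the collapse rule

Let $0\le F\le1$ be an operator on the final state that commutes with every $\Pi_x$. It may test the observer's full notes, the detectors, the probes and the particles. Write $\Psi_x=|x\rangle|r_x\rangle$. The weights of $F$ without collapse, and with collapse before the observer looks, are

$$w=\|F^{1/2}V\Psi\|^2,\qquad w_c=\sum_x\|F^{1/2}V\Psi_x\|^2 .$$

Let $w_0=\|F^{1/2}V_0\Psi\|^2$. Result 1 gives $|\sqrt w-\sqrt{w_0}|\le\delta$. Since $F$ commutes with the $\Pi_x$,

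$$w_c-w_0=\sum_x\|F^{1/2}(1-\Pi_x)V\Psi_x\|^2 ,$$

which lies between $0$ and $\varepsilon$. Therefore

$$|\sqrt w-\sqrt{w_c}|\le\delta+\sqrt\varepsilon . \tag{23}$$

To this accuracy, nothing in her notes distinguishes the superposition from a collapsed state.

### B. Agreement among observers. Repeatability

Suppose several local observers read the same detectors, with their steps interleaved in any way. Let $\varepsilon_\mu$ and $\sigma_\mu$ be the quantities (3) for observer $\mu$ in this joint run.

Regard the group as one local observer, who reports $x$ if every member reports $x$ and selects N-C otherwise. For the group, $\varepsilon\le\sum_\mu\varepsilon_\mu$. Also $\sigma\le\min_\mu\sigma_\mu$, because a group misreading requires every member to make it. By Result 1, the weight of any disagreement or N-C report is at most

$$d\,\Big[\Big(\sum_\mu\varepsilon_\mu\Big)^{1/2}+2\min_\mu\sigma_\mu\Big]^2 . \tag{24}$$

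Taking the members to be successive readings by the same person gives repeatability.

### C. Localized exposures and tracks

In a scattering experiment only a few grains are exposed in each branch, although the film may be very large. The dependence on $n$ can then be removed entirely.

**Result 3.** *Let $d=2$ and let the observer be local. If exactly $k\ge1$ grains are exposed in every configuration occurring in $\Psi$, then*

$$\|W\Psi\|\le(2^k+1)\sqrt\varepsilon . \tag{25}$$

*For $k=1$ the coefficient can be replaced by $1+\sqrt2$.*

Let $D_k$ be the largest value of $\|W\psi\|$ over all reference configurations $o$ and all unit vectors $\psi$ supported at distance exactly $k$ from $o$. It suffices to bound $D_k$. Fix $o$ and $\psi$, and identify each configuration with the set of grains at which it differs from $o$. For a set $z$, put $q_z=\sum_{y\supseteq z}|\psi_y|^2$.

Consider the sum $C$ in (12). Given a $k$-element set $x$, every other $k$-element set is uniquely of the form $y=z\cup U$. Here $z=x\cap y$, the set $U$ is disjoint from $x$, and $|U|=|x\setminus z|=m\ge1$. Collect the terms with a given $z$ and apply (9) with $A=x\setminus z$:

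$$\Big|\sum_U\psi_{z\cup U}\langle x|E_x|z\cup U\rangle\Big|\le\sqrt{P(x|z)}\ \Big\|\Pi_xV\sum_U\psi_{z\cup U}|x\cup U\rangle\Big\| . \tag{26}$$

The last sum over $U$ is supported at distance exactly $m$ from $x$, and its squared norm is at most $q_z$. It has no component along $|x\rangle$, so $V$ may again be replaced by $W$. The right side of (26) is thus at most $\sqrt{P(x|z)}\,D_m\sqrt{q_z}$.

Since $\sum_{x\ne z}P(x|z)\le\varepsilon$, the Cauchy–Schwarz inequality gives, for $|z|<k$,

$$\sum_{x\supset z}|\psi_x|\sqrt{P(x|z)}\le\sqrt{q_z\varepsilon} .$$

Also $\sum_{|z|=k-m}q_z=\binom km$. Inserting these bounds in (12) and maximizing, we find

$$D_k^2\le\varepsilon+2\sqrt\varepsilon\sum_{m=1}^k\binom kmD_m . \tag{27}$$

For $k=1$ this gives $D_1\le(1+\sqrt2)\sqrt\varepsilon$. Suppose $D_m\le(2^m+1)\sqrt\varepsilon$ for all $m<k$. Moving the $m=k$ term to the left gives

$$(D_k-\sqrt\varepsilon)^2\le2\varepsilon+2\varepsilon\sum_{m=1}^{k-1}\binom km(2^m+1)=(2\cdot3^k-4)\,\varepsilon\le4^k\varepsilon . \tag{28}$$

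The last inequality is checked directly for $k=1,2$, and follows from $2\cdot3^k\le4^k$ for $k\ge3$. This proves Result 3 by induction.

The vector $V_0\Psi$ contains only reports of configurations that occur in $\Psi$. So when a spread-out wave exposes one grain in each branch, all reports other than "one exposed grain" have total weight at most

$$(3+2\sqrt2)\,\varepsilon\le6\varepsilon , \tag{29}$$

*however many grains there are*. Without locality, the observer (7) with $M=n$ has $\varepsilon\le2/n$ and selects N-C with certainty on such a state.

Likewise, suppose every branch contains a straight track of $k$ exposed grains, as in Mott's analysis [20]. Then all reports other than a straight track have total weight at most $\min\{\delta^2,(2^k+1)^2\varepsilon\}$, regardless of how many tracks are superposed.

## VI. Summary

Linearity alone secures classical perception only when the observer's error rate is small compared with the reciprocal of the number of branches. For a local observer the number of branches drops out. With two-state detectors, the worst-case weight of a non-classical report is of order $\varepsilon+(\sum_i\sqrt{\eta_i})^2$, in the sense of (22). For a single particle on a film it is at most $6\varepsilon$. The collapse statistics, agreement among observers, repeatability and the perception of tracks hold with corresponding accuracy.

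As in [2], the classical states are taken as given. They must span the degrees of freedom the observer touches, and her accuracy must hold on all of them, including those absent from the superposition. Squared norms are used to measure smallness; the probability rule is not derived. Locality, including the keeping of notes, is an assumption about the observer, and Sec. II.A shows that it cannot simply be dropped.

Two refinements remain open. If only $\varepsilon$ is specified, and not the separate $\eta_i$, our results place the worst-case weight between orders $\min(1,n\varepsilon)$ and $\min(1,n^2\varepsilon)$. We also do not know whether the growth with $k$ in (25) can be made polynomial.
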